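\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OF}{\mathscr{O}_F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\simi}{\mathrm{sim}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
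\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}

\title{Horizontal norm relations for $\GSp_6$ via the Siegel Levi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shah's horizontal norm relations for $\GSp_6$. These
involve the degree eight spinor $L$-factor and apply to Eisenstein classes
pushed forward from a triple product of modular curves. The original proof
lists $\ell+10$ double cosets and evaluates a convolution on each. We show
instead that every double coset meets the Siegel Levi subgroup, and that on
this subgroup the required congruence modulo $\ell-1$ is a telescoping sum,
produced by one linear factor of the spinor polynomial. No Hecke operator is
decomposed, and the only non-elementary input is the Satake isomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Euler system bounds the Selmer group of a Galois representation by means of
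cohomology classes whose norms along abelian extensions are governed by local
$L$-factors. Many known examples arise by pushing Eisenstein classes forward
along an embedding of Shimura varieties. For Siegel threefolds this was done by
Loeffler, Skinner and Zerbes \cite{LSZ}, who used local zeta integrals and a
multiplicity one theorem to make the $L$-factors appear.

For Siegel sixfolds, Cauchi and Rodrigues Jacinto \cite{CRJ} constructed
classes from a triple product of modular curves and proved their
\emph{vertical} norm relations, those in the $p$-power cyclotomic tower. The
\emph{horizontal} relations, at primes $\ell\neq p$, are harder. The matching
period integral \cite{PS} unfolds to a non-unique model, so the method of
\cite{LSZ} is unavailable. So is the method of Cai, Fan and Lai \cite{CFL},
which needs a spherical variety. S.~W.~A.~Shah \cite{Shah} proved the
horizontal relations by checking his criterion from \cite{Zeta} in a long
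explicit calculation, and remarked that the cancellations he found point to a
more conceptual argument. His proof is the only earlier one known to us.

This article supplies such an argument. We prove both the global and the local
theorem of \cite{Shah}, taking from \cite{Shah} and \cite{Zeta} only
definitions.

\subsection{Main result}\label{mainresult}
Let $\mathbf G=\GSp_6$, with similitude character $\simi$, and let
$\mathbf H=\GL_2\times_{\mathbb G_m}\GL_2\times_{\mathbb G_m}\GL_2\subset\mathbf G$
be the group of triples with equal determinants. Embed $\mathbf H$ in
$\tilde{\mathbf G}=\mathbf G\times\mathbb G_m$ by $h\mapsto(h,\simi(h))$. Fix
a set $S$ of primes, put $\ZZ_S=\prod_{\ell\in S}\ZZ_\ell$, and write
$G,\tilde G,H$ for the groups of points over $\ZZ_S\times\mathbb A_f^S$. Let
$K=K_S\prod_{\ell\notin S}\mathbf G(\ZZ_\ell)$ be a compact open subgroup of
$G$. Let $\mathcal N$ be the set of squarefree positive integers with no prime
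factor in $S$, and for $n\in\mathcal N$ put
\[
K[n]=K\times\prod_{\ell\nmid n}\ZZ_\ell^\times\prod_{\ell\mid n}(1+\ell\ZZ_\ell)
\subset\tilde G .
\]

Let $\cO$ be a commutative ring in which the primes outside $S$ are invertible.
Fix a locally constant $\mathbf H(\ZZ_S)$-invariant function
$f_S:\ZZ_S^2\to\cO$, where $\mathbf H$ acts on column vectors through its first
factor. The functions $f_S\otimes\chi$, with
$\chi:(\mathbb A_f^S)^2\to\cO$ locally constant and compactly supported, form
a smooth representation $\cS$ of $H$. It contains
$\phi=f_S\otimes\bigotimes_{\ell\notin S}\phi_\ell$, where
$\phi_\ell=\ch(\ZZ_\ell^2)$.

For $c\in\ZZ$, let $\fH_{\ell,c}(T)$ be the spinor Hecke polynomial at $\ell$
(Definition \ref{heckedef}). At $T=\ell^{-s}$ it acts on the spherical vector
of an unramified representation $\pi_\ell$ by
$L(s+c,\pi_\ell,\mathrm{Spin})^{-1}$. Let
$\mathrm{Frob}_\ell=\ch(\ell\ZZ_\ell^\times)$, a function on the factor
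$\mathbb G_m(\QQ_\ell)$. The language of Mackey functors is recalled in
\S\ref{global}.

\begin{theoremx}\label{thmA}
Let $\cM$ be a cohomological Mackey functor for $\tilde G$ with values in
$\cO$-modules, let $\iota:\cS\to\cM$ be a Mackey pushforward, and let
$c\in\ZZ$. There are classes $y_n\in\cM(K[n])$, for $n\in\mathcal N$, such that
$y_1=\iota_{K[1]}(\phi)$ and
\[
[\fH_{\ell,c}(\mathrm{Frob}_\ell)]_*(y_n)=\pr_{K[n\ell],K[n],*}(y_{n\ell})
\]
whenever $\ell$ is a prime and $n\ell\in\mathcal N$.
\end{theoremx}

Here $[\,\cdot\,]_*$ is the covariant Hecke action and $\pr_*$ is the trace.

\subsection{Our approach}\label{approach}
As in \cite{Shah}, Theorem \ref{thmA} is a formal consequence of a local
statement. Put $H_\ell=\mathbf H(\QQ_\ell)$, $U_\ell=\mathbf H(\ZZ_\ell)$ and
$\tilde\fH=\fH_{\ell,c}(\mathrm{Frob}_\ell)$. For
$g\in\tilde{\mathbf G}(\QQ_\ell)$, define
\[
H_g=H_\ell\cap g\,\tilde{\mathbf G}(\ZZ_\ell)\,g^{-1},\qquad
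V_g=\{h\in H_g:\simi(h)\in1+\ell\ZZ_\ell\}.
\]
The \emph{twisted restriction} $\fh_g$ is the function
$h\mapsto\tilde\fH(hg)$ on $H_\ell$. It acts covariantly on $\phi_\ell$ by
\[
\fh_{g,*}(\phi_\ell)=\sum_{\gamma\in H_\ell/U_\ell}\fh_g(\gamma^{-1})\,\gamma\phi_\ell .
\]
Write $\cS_\ell(V)$ for the $V$-invariant, locally constant, compactly
supported functions $\QQ_\ell^2\to\cO$.

\begin{theoremx}[Theorem \ref{localthm}]\label{thmB}
For every $c\in\ZZ$ and every $g\in\tilde{\mathbf G}(\QQ_\ell)$, the function
$\fh_{g,*}(\phi_\ell)$ is in the image of the trace
$\pr_*:\cS_\ell(V_g)\to\cS_\ell(H_g)$.
\end{theoremx}

We never compute $\fh_{g,*}(\phi_\ell)$. To be a trace, it only has to vanish
modulo $\ell-1$ at those vectors $v$ that are fixed by some element of
$H_g\setminus V_g$. We show that one such element forces a whole torus of
symmetries: after translating by $H_\ell$, the coset of $g$ has a
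representative that commutes with
\[
\lambda(z)=\diag(1,1,1,z,z,z),
\]
and $\lambda$ fixes $v$. The $(\ell-1)$-st roots of unity then permute the
terms of $\fh_{g,*}(\phi_\ell)(v)$ through $\lambda$, freely except for the
terms indexed by the diagonal torus. The remaining sum telescopes because
$\lambda$ is a weight of the spin representation.

\subsection{Outline}
Part 1 states three propositions and deduces the theorems from them.
Proposition \ref{telescope} is the telescoping congruence on the centralizer of
$\lambda$, which is the Siegel Levi subgroup. Proposition \ref{cosets} moves
the pair $(g,v)$ into good position, and Proposition \ref{vanishing} gives the
vanishing there. Part 2 proves the propositions, by linear algebra with
lattices in \S\ref{cosetsec} and by counting fixed points in \S\ref{convsec}.

These two sections replace the expansion of the Hecke polynomial, the Schubert
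cell decompositions, the passage through $\GL_2\times_{\mathbb G_m}\GSp_4$ and
the case-by-case convolutions of \cite{Shah}. They do not recover the explicit
formulas for the individual $\fh_g$ found there, which the theorems do not
require.

\subsection{Acknowledgements}
Several ideas below are borrowed. The two theorems, and the strategy of
deducing one from the other, are due to Shah. Lemma \ref{trace} is a case of
his trace criterion \cite[\S3.5]{Zeta}.

The closest precedent for \S\ref{convsec} is a lemma of Zhao
\cite[\S3.1]{Zhao}, which builds on work of Boumasmoud \cite{Bou}. Zhao lets
roots of unity act through a minuscule cocharacter to prove a divisibility by
$q-1$ for its Hecke polynomial at points of the torus. The comparison of Hecke
algebras by restriction to fixed points is the idea behind the Brauer
homomorphism of Treumann and Venkatesh \cite{TV}.

Assembling all twisted pushforwards into one integral equivariant map, as in
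\S\ref{global}, follows the point of view of \cite{CFL}. The description of a
lattice in a direct sum by a gluing map is Goursat's lemma; see
\cite[\S3.1]{CZ} for its use on symmetric spaces. The ingredient that we have
not seen elsewhere is Proposition \ref{cosets}. It is what allows a fixed point
count to reach every point where a congruence is needed.

\part{Statements of results}

\section{General notation}
Until \S\ref{global} the notation is local. Let $F$ be a non-archimedean local
field with ring of integers $\OF$, uniformizer $\varpi$ and residue field $k$
of order $q$. Put $R=\ZZ[q^{-1}]$. The symbol $\equiv$ always means congruence
modulo $(q-1)R$.

Let $E=F^6$, with symplectic form $\langle\ ,\ \rangle$ and standard symplectic
basis $e_1,e_2,e_3,f_1,f_2,f_3$. It is the orthogonal sum of the planes
$E_i=Fe_i\oplus Ff_i$. We use the following groups.
\begin{itemize}
\item $G=\GSp_6(F)$, and $K\subset G$ is the stabilizer of the lattice
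$L_0=\OF^6$.
\item $H\subset G$ is the subgroup preserving each $E_i$, and $U=H\cap K$.
\item $M=\{\diag(a,s\,{}^ta^{-1}):a\in\GL_3(F),\ s\in F^\times\}$ is the Siegel
Levi subgroup.
\item $N$ is the group of block matrices
$n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b$
symmetric.
\item $A=M\cap H$ is the diagonal torus.
\end{itemize}
We write $M^\circ,N^\circ,A^\circ$ for the intersections with $K$. The
cocharacter $\lambda(z)=\diag(1,1,1,z,z,z)$ takes values in $A$, centralizes
$M$ and fixes $e_1$. Put $\tau=\lambda(\varpi)$, so that $\simi(\tau)=\varpi$.
For $g\in G$, put
\[
H_g=H\cap gKg^{-1},\qquad V_g=\{h\in H_g:\simi(h)\in1+\varpi\OF\}.
\]
The similitude embeds $H_g/V_g$ in $k^\times$, so $[H_g:V_g]$ divides $q-1$.

For an $R$-algebra $\cO$, let $\cS_\cO$ be the module of locally constant,
compactly supported functions $E_1\to\cO$. The group $H$ acts on it by
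$(h\xi)(v)=\xi(h^{-1}v)$, and $\cS_\cO(V)$ denotes the invariants of a subgroup
$V$. Let $\phi=\ch(L_0\cap E_1)\in\cS_\cO(U)$.

\section{Spinor Hecke polynomial}\label{heckesec}
Write the elements of $A$ as $\diag(u_1,u_2,u_3,u_0/u_1,u_0/u_2,u_0/u_3)$. Let
$y_i\in A/A^\circ$ be the class with $u_i=\varpi$ and the other coordinates
equal to $1$. Then $R[A/A^\circ]=R[y_0^{\pm1},\dots,y_3^{\pm1}]$, and $y_0$ is
the class of $\tau$.

We recall the Satake isomorphism \cite[\S3]{Gross}. Let $B_M\subset M$ be the
Borel subgroup on which $a$ is upper triangular, and let $B_G=B_MN$. For
$D\in\{G,M\}$, let $N_D$ be the unipotent radical of $B_D$ and let $W_D$ be the
Weyl group. The half sums of positive roots are the characters
$\delta_G=u_0^{-3}u_1^3u_2^2u_3$ and $\delta_M=u_1u_3^{-1}$ of $A$, so no
square root of $q$ is needed. The map
\[
\mathscr S_D(f)=\sum_{t\in A/A^\circ}
\Bigl(|\delta_D(t)|\int_{N_D}f(tn)\,dn\Bigr)\,t
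\]
is an $R$-algebra isomorphism from the spherical Hecke algebra
$\mathcal H_R(D)$ onto $R[A/A^\circ]^{W_D}$. All Haar measures give volume one
to the integral points. The group $W_M$ fixes $y_0$ and permutes
$y_1,y_2,y_3$.

\begin{definition}\label{heckedef}
For $c\in\ZZ$, the \emph{spinor Hecke polynomial}
$\fH_c(T)\in\mathcal H_R(G)[T]$ is defined by
\[
\mathscr S_G(\fH_c(T))=\prod_{I\subset\{1,2,3\}}
\Bigl(1-q^{-c}\,T\,y_0\prod_{i\in I}y_i\Bigr).
\]
We fix $c$ and put $\fH=\fH_c(1)$.
\end{definition}

Let $\tilde G=G\times F^\times$ and
$\tilde\fH=\fH_c(\ch(\varpi\OF^\times))$. Under $\mathscr S_G$, the valuation
of the similitude corresponds to the degree in $y_0$. So the coefficient of
$T^j$ in $\fH_c(T)$ is supported where the similitude has valuation $j$, and
\begin{equation}\label{frob}
\tilde\fH(g,z)=
\begin{cases}
\fH(g)&\text{if }z/\simi(g)\in\OF^\times,\\
0&\text{otherwise.}
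\end{cases}
\end{equation}

\section{Restriction to \texorpdfstring{$\GL_3\times\GL_1$}{GL3 x GL1}}
Apart from $K$-biinvariance and compact support, we need one property of $\fH$.
It comes from the factor with $I=\varnothing$.

\begin{proposition}\label{telescope}
For every $m\in M$, we have $\sum_{j\in\ZZ}\fH(\tau^jm)\equiv0$.
\end{proposition}

The sum is finite because $\simi(\tau)=\varpi$. The proof is in
\S\ref{convsec}.

\section{Restriction to
\texorpdfstring{$\GL_2\times\GL_2\times\GL_2$}{GL2 x GL2 x GL2}}
For $g\in G$ and $v\in E_1$, put
\begin{equation}\label{xi}
\xi_g(v)=\sum_{\gamma\in H/U}\fH(\gamma^{-1}g)\,\phi(\gamma^{-1}v).
\end{equation}
The sum is finite because $H/U$ injects into $G/K$. Replacing $\gamma$ by
$\eta\gamma$ gives
\begin{equation}\label{equiv}
\xi_{\eta g\kappa}(\eta v)=\xi_g(v)\qquad(\eta\in H,\ \kappa\in K).
\end{equation}
In particular $\xi_g\in\cS_R(H_g)$.

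\begin{proposition}\label{cosets}
\leavevmode
\begin{enumerate}
\item[(a)] We have $G=HMK$.
\item[(b)] Let $g\in G$, and let $v\in E_1$ be fixed by an element of
$H_g\setminus V_g$. Then there is $\eta\in H$ such that $\eta g\in MK$ and
$\eta v\in Fe_1$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{vanishing}
If $m\in M$ and $v\in Fe_1$, then $\xi_m(v)\equiv0$.
\end{proposition}

These are proved in \S\ref{cosetsec} and \S\ref{convsec} respectively.

\section{Horizontal norm relations}

\begin{lemma}\label{trace}
Let $g\in G$ and $\xi\in\cS_R(H_g)$. Suppose that $\xi(v)\equiv0$ whenever $v$
is fixed by an element of $H_g\setminus V_g$. Then $\xi$ is the trace of an
element of $\cS_R(V_g)$.
\end{lemma}

\begin{proof}
We may assume that $d=[H_g:V_g]>1$. The set $Y=\{v:\xi(v)\not\equiv0\}$ is
compact, open and $H_g$-stable, and the hypothesis gives $0\notin Y$. The orbit
of a non-zero vector of $E_1$ under a compact open subgroup of $H$ is compact
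and open. So $Y$ is a finite disjoint union of orbits $H_gv_i$. The stabilizer
of $v_i$ in $H_g$ lies in $V_g$, so $H_gv_i$ is the disjoint union of the sets
$\gamma V_gv_i$ for $\gamma\in H_g/V_g$. Hence $\xi$ is the trace of
\[
d^{-1}\,\xi\cdot\ch(E_1\setminus Y)+\sum_i\xi(v_i)\,\ch(V_gv_i).
\]
This function is $R$-valued because $d$ divides $q-1$.
\end{proof}

For $\tilde g=(g,z)\in\tilde G$, define $\fh_{\tilde g,*}(\phi)$ as in
\S\ref{approach}. The groups attached there to $\tilde g$ are $H_g$ and $V_g$.

\begin{theorem}\label{localthm}
For every $R$-algebra $\cO$ and every $\tilde g=(g,z)\in\tilde G$, the function
$\fh_{\tilde g,*}(\phi)$ is in the image of
$\pr_*:\cS_\cO(V_g)\to\cS_\cO(H_g)$.
\end{theorem}

\begin{proof}
By extension of scalars, we may take $\cO=R$. Left translation by $H$ does not
change $z/\simi(g)$. So by \eqref{frob}, the function
$\fh_{\tilde g,*}(\phi)$ is either $0$ or $\xi_g$. Let $v$ be fixed by an
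element of $H_g\setminus V_g$. Proposition \ref{cosets}(b) gives $\eta\in H$
and $m\in M$ with $\eta g\in mK$ and $\eta v\in Fe_1$. By \eqref{equiv} and
Proposition \ref{vanishing},
\[
\xi_g(v)=\xi_m(\eta v)\equiv0 .
\]
Now apply Lemma \ref{trace}.
\end{proof}

\begin{remark}
Suppose that $\fH$ is $\ZZ$-valued, as it is for $c$ sufficiently negative.
Since $\ZZ\cap(q-1)R=(q-1)\ZZ$, the preimage of $\xi_g$ constructed in Lemma
\ref{trace} is then $\ZZ$-valued. For such $c$, Theorems \ref{thmA} and
\ref{thmB} hold with no invertibility assumption on $\cO$.
\end{remark}

\subsection{Global relations}\label{global}
What remains is formal. We first list the parts of the definitions in
\cite[\S2]{Zeta} that we use. The pair $H\subset\tilde G$ and the
representation $\cS$ may be either the local ones above or the adelic ones of
\S\ref{mainresult}. The letters $J,J'$ denote members of a fixed family of
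compact open subgroups of $\tilde G$. The family is stable under conjugation
and finite intersection, and contains the levels in question.

A Mackey functor $\cM$ provides modules $\cM(J)$, restrictions
$\pr^*:\cM(J)\to\cM(J')$ for $J'\subset J$, and maps $[g]_*:\cM(J')\to\cM(J)$
for $g^{-1}J'g\subset J$. We have $[g']_*[g]_*=[gg']_*$, the map $[g]_*$ is the
identity of $\cM(J)$ for $g\in J$, and restrictions commute with the
isomorphisms $[g]_*:\cM(gJg^{-1})\to\cM(J)$. The trace is $\pr_*=[1]_*$. The
covariant action of $\ch(J\sigma J)$ is the composite
\[
\cM(J)\xrightarrow{\ \pr^*\ }\cM(J\cap\sigma J\sigma^{-1})
\xrightarrow{\ [\sigma]_*\ }\cM(J).
\]
The invariants of a smooth representation form such a functor, with $[g]_*x$
equal to the trace of $g^{-1}x$. In that case
$[f]_*x=\sum_{\sigma\in\tilde G/J}f(\sigma^{-1})\,\sigma x$.

A Mackey pushforward provides maps $\iota_J:\cS(H\cap J)\to\cM(J)$ that commute
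with $[h]_*$ for $h\in H$. Put
\[
\iota_{g,J}=[g]_*\circ\iota_{gJg^{-1}}:\cS(H\cap gJg^{-1})\to\cM(J).
\]
The Mackey axiom for $\iota$ says that
$\pr^*\iota_J(\xi)=\sum_{\gamma\in(H\cap J)\backslash J/J'}\iota_{\gamma,J'}(\xi)$
for $J'\subset J$.

Let $\cI$ be the compact induction of $\cS$ from $H$ to $\tilde G$, on which
$\tilde G$ acts by right translation. Thus $\cI(J)$ consists of the functions
$\Phi:\tilde G/J\to\cS$ that satisfy $\Phi(hg)=h\Phi(g)$ and are supported on
finitely many $H$-orbits. For $\xi\in\cS(H\cap gJg^{-1})$, let $(g,\xi)_J$ be
the element supported on $HgJ$ with value $\xi$ at $g$. These elements span
$\cI(J)$. For $J'\subset J$ and $\sigma\in\tilde G$, we have
\begin{equation}\label{rules}
\begin{gathered}
\pr_*(g,\xi)_{J'}=(g,\pr_*\xi)_J,\qquad
[\sigma]_*(g,\xi)_{\sigma J\sigma^{-1}}=(g\sigma,\xi)_J,\\
\pr^*(1,\xi)_J=\sum_{\gamma\in(H\cap J)\backslash J/J'}(\gamma,\xi)_{J'} .
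\end{gathered}
\end{equation}
The first holds because the $J'$-cosets in $gJ\cap HgJ'$ are the $hgJ'$ with
$h\in(H\cap gJg^{-1})/(H\cap gJ'g^{-1})$. The other two follow on comparing
supports and values.

\begin{lemma}\label{theta}
The maps $\Theta:\cI(J)\to\cM(J)$ given by $(g,\xi)_J\mapsto\iota_{g,J}(\xi)$
are well defined. They commute with traces and with covariant Hecke operators.
\end{lemma}

\begin{proof}
For $h\in H$ and $j\in J$, we have $[hgj]_*=[j]_*[g]_*[h]_*$, and so
$\iota_{hgj,J}(h\xi)=\iota_{g,J}(\xi)$. Hence $\Theta$ is well defined. The
classes $\iota_{g,J}(\xi)$ also obey the three rules \eqref{rules}: the first
because $\iota$ commutes with traces, the second by definition, and the third
by the Mackey axiom. The first two rules show that $\Theta$ commutes with every
$[\sigma]_*$. The third, conjugated by means of the second, shows that it
commutes with restrictions. Hecke operators are linear combinations of
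composites of these maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\ell\notin S$, and mark local objects with a subscript $\ell$. Put
$\tilde K_\ell=K_\ell\times\ZZ_\ell^\times$,
$\tilde K'_\ell=K_\ell\times(1+\ell\ZZ_\ell)$ and
$\Phi_\ell=(1,\phi_\ell)_{\tilde K_\ell}$. For $g\in\tilde G_\ell$, we have
$H_\ell\cap g\tilde K'_\ell g^{-1}=V_g$ and
\[
([\tilde\fH_\ell]_*\Phi_\ell)(g)
=\sum_{x\in\tilde G_\ell/\tilde K_\ell}\tilde\fH_\ell(x^{-1}g)\,\Phi_\ell(x)
=\sum_{\gamma\in H_\ell/U_\ell}\tilde\fH_\ell(\gamma^{-1}g)\,\gamma\phi_\ell
=\fh_{g,*}(\phi_\ell).
\]
Apply Theorem \ref{localthm} and the first rule of \eqref{rules} to each of the
finitely many double cosets supporting this function. We obtain
$\Psi_\ell\in\cI_\ell(\tilde K'_\ell)$ with
$\pr_*\Psi_\ell=[\tilde\fH_\ell]_*\Phi_\ell$.

Now pass to the adelic groups. Let $\Phi_S$ be the function on
$\tilde{\mathbf G}(\ZZ_S)$ with value $f_S$ on
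$\mathbf H(\ZZ_S)\cdot(K_S\times\ZZ_S^\times)$ and value $0$ elsewhere. For
$n\in\mathcal N$, define $\Xi_n\in\cI(K[n])$ by
\[
\Xi_n(g)=\Phi_S(g_S)\otimes\bigotimes_{\ell\mid n}\Psi_\ell(g_\ell)
\otimes\bigotimes_{\ell\notin S,\ \ell\nmid n}\Phi_\ell(g_\ell).
\]
For each $g$, almost all factors equal $\phi_\ell$, so the product lies in
$\cS$. We have $\Xi_1=(1,\phi)_{K[1]}$. Also
$\pr_*\Xi_{n\ell}=[\tilde\fH_\ell]_*\Xi_n$, since both operators act only on
the factor at $\ell$. By Lemma \ref{theta}, the classes $y_n=\Theta(\Xi_n)$
have the required properties.
\end{proof}

\part{Proofs}

\section{Double cosets of \texorpdfstring{$\GSp_6$}{GSp6}}\label{cosetsec}
We identify a coset $gK$ with the lattice $gL_0$. This lattice is self-dual for
the form $\simi(g)^{-1}\langle\ ,\ \rangle$, and its stabilizer in $H$ is
$H_g$.

\subsection{Splittings}
A \emph{splitting} of a sum of some of the planes $E_i$ is an endomorphism that
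restricts to an idempotent of rank one on each of these planes. Its image and
kernel are sums of mutually orthogonal lines, so they are isotropic. The
\emph{standard splitting} $\epsilon_0$ of $E$ fixes each $e_i$ and kills each
$f_i$. Every splitting of $E$ is $H$-conjugate to $\epsilon_0$: in each $E_i$,
choose a symplectic basis with first vector in the image and second vector in
the kernel.

\begin{lemma}\label{standard}
Let $g\in G$, and suppose that $\epsilon_0$ preserves $gL_0$. Then $g\in MK$.
If moreover $g\in H$, then $g\in AU$.
\end{lemma}

\begin{proof}
The lattice $L=gL_0$ is the direct sum of the isotropic submodules
$\epsilon_0L$ and $(1-\epsilon_0)L$. These are therefore dual to each other
under $\simi(g)^{-1}\langle\ ,\ \rangle$. Choose a basis $(x_i)$ of the first,
and let $(x_i')$ be the dual basis of the second. The map $m$ with $me_i=x_i$
and $mf_i=x_i'$ lies in $M$, and $mL_0=L$. If $g\in H$, then
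$L=\bigoplus_i(L\cap E_i)$, so we can take $x_i\in Fe_i$. Then $m\in A$ and
$m^{-1}g\in H\cap K=U$.
\end{proof}

To prove Proposition \ref{cosets}, it is thus enough to find a splitting of $E$
that preserves $gL_0$ and, for part (b), fixes $v$. Indeed, if $\eta\in H$
conjugates this splitting to $\epsilon_0$, then $\eta g\in MK$ by Lemma
\ref{standard}, and $\eta v\in\epsilon_0E_1=Fe_1$. We build the splitting one
plane at a time.

\begin{lemma}\label{glue}
Let $L$ be a lattice in a direct sum $E'\oplus E''$ of $F$-vector spaces with
$\dim E'=2$. Let $L'$ and $L''$ be its two projections, and put
$Q=L''/(L\cap E'')$.
\begin{enumerate}
\item[(a)] The $\OF$-module $Q$ is generated by two elements.
\item[(b)] Let $\epsilon''$ be an idempotent of $E''$ that preserves $L''$ and
$L\cap E''$. Suppose that $Q^+=\epsilon''Q$ and $Q^-=(1-\epsilon'')Q$ are
cyclic (possibly zero). Then there is an idempotent $\epsilon'$ of $E'$ of rank
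one such that $\epsilon'\oplus\epsilon''$ preserves $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in L'$, let $\pi(x)\in Q$ be the class of any $y$ with $(x,y)\in L$.
Then $\pi:L'\to Q$ is a surjection, which proves (a), and
\[
L=\{(x,y)\in L'\oplus L'':\pi(x)\text{ is the class of }y\}.
\]

For (b), we claim that $L'$ has a basis $x^+,x^-$ with $\pi(x^\pm)\in Q^\pm$.
If $Q^+$ and $Q^-$ are both non-zero, then $\pi$ is an isomorphism modulo
$\varpi$. By Nakayama's lemma, lifts of generators of $Q^+$ and $Q^-$ then form
a basis. Otherwise we may assume by symmetry that $Q^-=0$. Then $Q=Q^+$ is
cyclic, so the elementary divisor theorem gives a basis with $x^-\in\ker\pi$.
This proves the claim.

Let $\epsilon'$ fix $x^+$ and kill $x^-$. Then $\pi\epsilon'=\epsilon''\pi$, so
$\epsilon'\oplus\epsilon''$ preserves $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cosets}(a)]
Let $L=gL_0$, and rescale the form so that $L$ is self-dual. Let $P$ be the
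projection of $L$ to $E_2\oplus E_3$.

By the elementary divisor theorem, the projection of $P$ to $E_3$ has a basis
whose suitable multiples form a basis of $P\cap E_3$. The projector onto the
first basis vector along the second satisfies the hypotheses of Lemma
\ref{glue}(b) for $P\subset E_2\oplus E_3$. So there is a splitting
$\epsilon''$ of $E_2\oplus E_3$ that preserves $P$.

We apply the lemma once more, to $L\subset E_1\oplus(E_2\oplus E_3)$. Since $L$
is self-dual, $L\cap(E_2\oplus E_3)$ is the dual lattice $P^\vee$. Since the
image and kernel of $\epsilon''$ are isotropic, the adjoint of $\epsilon''$ is
$1-\epsilon''$. Hence $\epsilon''$ preserves $P^\vee$. The form induces a
perfect pairing on $Q=P/P^\vee$ with values in $F/\OF$, for which $Q^+$ and
$Q^-$ are isotropic. These two finite modules are therefore dual to each other,
and so isomorphic. Their direct sum is generated by two elements by Lemma
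\ref{glue}(a), so each is cyclic. Lemma \ref{glue}(b) now extends $\epsilon''$
to a splitting of $E$ that preserves $L$.
\end{proof}

\subsection{Stabilizers}

\begin{proof}[Proof of Proposition \ref{cosets}(b)]
We have just found a splitting $\epsilon$ that preserves $L=gL_0$. If $v=0$, we
are done. Suppose that $v\neq0$, and let $h\in H_g\setminus V_g$ fix $v$. Let
$\nu\in k^\times$ be the reduction of $\simi(h)$, so that $\nu\neq1$.

The algebra $\OF[h]\subset\mathrm{End}(L)$ is finite over the complete ring
$\OF$, so it is a product of local rings. For $a\in k$, let $p_a\in\OF[h]$ be
the idempotent of the factor in whose residue field $h$ maps to $a$, and put
$p_a=0$ if there is no such factor. For any $h$-stable submodule $L_1\subset L$,
the idempotent $p_a$ projects $L_1/\varpi L_1$ onto the generalized
$a$-eigenspace of $h$. Taking $L_1=L\cap Fv$ shows that $p_1v=v$. Taking
$L_1=L\cap E_i$ shows that the rank of $p_a$ on $E_i$ is the multiplicity of
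$a$ as a root of the characteristic polynomial of $h|_{E_i}$ modulo $\varpi$.

The two roots of this polynomial have product $\nu$. So for each $i$, one of
the following holds:
\begin{itemize}
\item the roots are $1$ and $\nu$, and then $p_1$ and $p_\nu$ are complementary
idempotents of rank one on $E_i$;
\item neither $1$ nor $\nu$ is a root, and then $p_1=p_\nu=0$ on $E_i$.
\end{itemize}
The endomorphism
\[
p_1+(1-p_1-p_\nu)\,\epsilon
\]
preserves $L$. It restricts to $p_1$ on the planes of the first kind and to
$\epsilon$ on the others, so it is a splitting. Since $p_1v=v\neq0$, the plane
$E_1$ is of the first kind, and this splitting fixes $v$.
\end{proof}

\section{Convolutions}\label{convsec}
Let $\mu\subset\OF^\times$ be the group of $(q-1)$-st roots of unity. It has
order $q-1$, and $1-\zeta$ is a unit for every $\zeta\in\mu\setminus\{1\}$.
Both proofs below use the same observation: when an $R$-valued $\mu$-invariant
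function is summed over a $\mu$-set, each free orbit contributes a multiple of
$q-1$.

\begin{proof}[Proof of Proposition \ref{telescope}]
For $m=\diag(a,s\,{}^ta^{-1})\in M$, define the constant term
\[
\fH^M(m)=|s^{-3}\det(a)^2|\sum_{n\in N/N^\circ}\fH(mn).
\]
The factor in front is an integer power of $q$. The map $b\mapsto n(b)$
identifies the symmetric matrices over $F/\OF$ with $N/N^\circ$. The group
$\mu$ acts on these matrices by scaling, freely away from $0$. The summand is
invariant, because $n(\zeta b)=\lambda(\zeta)^{-1}n(b)\lambda(\zeta)$ and
$\lambda(\zeta)\in K$ commutes with $m$. Therefore
\begin{equation}\label{constant}
\fH^M(m)\equiv\fH(m).
\end{equation}

The function $\fH^M$ lies in $\mathcal H_R(M)$. We have $N_G=N_MN$, and the
character $s^{-3}\det(a)^2$ restricts to $\delta_G/\delta_M$ on $A$. Hence
$\mathscr S_M(\fH^M)=\mathscr S_G(\fH)$. This element is the product of
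$1-q^{-c}y_0$ with the seven factors indexed by $I\neq\varnothing$. The group
$W_M$ permutes those seven factors, so their product is $\mathscr S_M(f)$ for
some $f\in\mathcal H_R(M)$. As $\tau$ is central in $M$, we have
$y_0=\mathscr S_M(\ch(\tau M^\circ))$, and it follows that
\[
\fH^M(m)=f(m)-q^{-c}f(\tau^{-1}m).
\]
With \eqref{constant}, this gives
$\fH(\tau^jm)\equiv f(\tau^jm)-f(\tau^{j-1}m)$ for all $j$. Since $f$ has
compact support, the sum over $j$ telescopes to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
Let $\zeta\in\mu$ act on $H/U$ by left multiplication by $\lambda(\zeta)$. This
element lies in $K$, commutes with $m$ and fixes $v$. So the summand
$\fH(\gamma^{-1}m)\phi(\gamma^{-1}v)$ of \eqref{xi} is $\mu$-invariant.

The points of $A/A^\circ\subset H/U$ are fixed. Conversely, suppose that some
$\zeta\neq1$ fixes $\gamma U$. Then the lattice $\gamma L_0$ is preserved by
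\[
\frac{\lambda(\zeta)-\zeta}{1-\zeta}=\epsilon_0,
\]
so $\gamma\in AU$ by Lemma \ref{standard}. Thus $\mu$ acts freely outside
$A/A^\circ$. Grouping the remaining terms into cosets of $\tau^\ZZ$ and using
$\tau v=v$, we find
\[
\xi_m(v)\equiv\sum_{t\in A/A^\circ}\fH(t^{-1}m)\,\phi(t^{-1}v)
=\sum_{t\in A/A^\circ\tau^\ZZ}\phi(t^{-1}v)\sum_{j\in\ZZ}\fH(\tau^jt^{-1}m).
\]
Each inner sum is $\equiv0$ by Proposition \ref{telescope}.
\end{proof}

\end{document}
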